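\documentclass[nofootinbib,prd,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\mb}{\bar m}
\begin{document}

\title{Relativistic anisotropic polytropes through Gravitational Decoupling:\\ first integral, critical polytropic constant and the bounded models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Minimal Geometric Deformation of a stellar seed gives a bounded anisotropic polytrope. The Lane--Emden system has a first integral which reduces it to one first order equation. For every seed obeying the strong energy condition, every index $n>0$ and every polytropic constant $K>0$, this equation has exactly one solution. The solution has finite radius and the mass of the seed, and its surface never lies inside the seed. There is a critical constant $K_*$: for $K\le K_*$ the star keeps the radius of the seed, while for $K>K_*$ it acquires an explicit envelope which violates the strong energy condition. We find the necessary and sufficient condition for $K_*>0$ and bound $K_*$ on both sides by quadratures. For the Tolman IV, Durgapal IV and Wyman IIa seeds $K_*=0$, so the bounded models previously reported for them cannot be minimal deformations. We show how to repair these seeds, obtain models of every index satisfying the standard energy conditions, and compute $K_*$ exactly for Tolman VII with $n=1$ and $M/R\le1/5$.
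\end{abstract}
\maketitle

\section{Introduction}

Polytropes are among the simplest descriptions of stellar matter, both in Newtonian gravity \cite{Chandra} and in general relativity \cite{Tooper}. When the principal stresses are unequal \cite{BL,HS}, the equation of state is imposed on the radial pressure,
\begin{equation}\label{eos}
P_r=K\rho^{\gamma},\qquad \gamma=1+\frac1n ,
\end{equation}
where $\rho$ is the energy density, $K>0$ the polytropic constant and $n>0$ the polytropic index. The tangential pressure $P_\perp$ is then an additional unknown, and one more condition is needed. Available choices include an ansatz for the anisotropy \cite{HB}, conformal flatness \cite{CF}, a second polytropic law \cite{double} and a prescribed density profile \cite{HSN}.

Gravitational Decoupling (GD) \cite{Ovalle17,Ovalle19} suggests another choice. In its Minimal Geometric Deformation (MGD) form, $g_{tt}$ is taken from a known solution, the seed, and only $g_{rr}$ is changed. Santana, Fuenmayor and Contreras \cite{SFC} proposed to close the polytropic problem in this way. They integrated the resulting Lane--Emden equation numerically and reported bounded stars for the Tolman IV, Durgapal IV and Wyman IIa seeds.

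Several other works are close to ours. First order equations for the deformation appear in \cite{BH,OCS}, where the extra source alone is a polytrope. Las Heras and Le\'on \cite{LL} obtained polytropes from Tolman IV by passing through the solution with the same $g_{tt}$ and $P_r=0$. They then deform $g_{tt}$ and allow a nonzero surface density. More recently, the family containing the three seeds above has been deformed in closed form by prescribing the anisotropy instead of an equation of state \cite{Pradhan}. To our knowledge, no criterion has been given for deciding which seeds and which pairs $(n,K)$ produce a star.

In this work we answer that question for all seeds, isotropic or not, that obey the strong energy condition. We prove existence and uniqueness, and show that the radius is controlled by a critical constant $K_*$. If the seed has radius $R_s$, then $K_*>0$ exactly when its matter variables satisfy
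\begin{equation}\label{crit}
\int_r^{R_s}\!\big(\rho^{(s)}+P_r^{(s)}+P_\perp^{(s)}\big)\,dr=O\big((R_s-r)^{n+1}\big)
\end{equation}
as $r\to R_s$. The three seeds of \cite{SFC} fail this test for every $n$, and we exhibit seeds that pass it.

The mechanism is extinction in finite time by sublinear absorption. The sufficiency of a small forcing which vanishes at a power rate is well known in that subject \cite{ADS}. Our two-sided estimate is similar in form to the criteria of Hille \cite{Hille} and Muckenhoupt \cite{Muck}. We prove directly everything that is needed.

Section \ref{sec:eq} collects the field equations and a basic identity. In Section \ref{sec:gd} we apply them to the MGD and find the first integral. Section \ref{sec:main} contains the classification and Section \ref{sec:models} the specific models. The last section discusses the results.

\section{General relativistic anisotropic spheres}\label{sec:eq}

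\subsection{Field equations and conventions}

We set $G=c=1$ and write
\begin{equation}
ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2d\Omega^2,\qquad e^{-\lambda}=1-\frac{2m}{r}.
\end{equation}
With $w=r\nu'$, the Einstein equations are
\begin{align}
m'&=4\pi r^2\rho,\label{e1}\\
8\pi r^2P_r&=e^{-\lambda}(1+w)-1,\label{e2}\\
32\pi r^2P_\perp&=e^{-\lambda}(2rw'+w^2)+r(e^{-\lambda})'(2+w).\label{e3}
\end{align}
They imply the equilibrium equation
\begin{equation}\label{tov}
rP_r'=-\frac w2(\rho+P_r)+2\Delta,\qquad \Delta=P_\perp-P_r,
\end{equation}
and the Tolman mass $m_T=\frac12rw\,e^{(\nu-\lambda)/2}$ obeys
\begin{equation}\label{tolman}
m_T'=4\pi r^2e^{(\nu+\lambda)/2}(\rho+P_r+2P_\perp).
\end{equation}
The surface of a star is the first zero of $P_r$, where the interior can be matched to the Schwarzschild vacuum.

\subsection{The cluster associated with a temporal metric}

Given $\nu$ with $1+w>0$, define
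\begin{equation}\label{cluster}
\mb=\frac{rw}{2(1+w)},\qquad
q=\frac{\mb'}{4\pi r^2}=\frac{w+w^2+rw'}{8\pi r^2(1+w)^2}.
\end{equation}
These are the mass function and the density of the solution which has this $\nu$ and $P_r=0$, namely an Einstein cluster \cite{Einstein,Florides}. They depend on $\nu$ only, and $r-2\mb=r/(1+w)$. We also put
\begin{equation}
V=4\pi r^2(r-2\mb),\qquad \sigma=3-\frac{4\mb}{r}-8\pi r^2q,
\end{equation}
so that $V'=4\pi r^2\sigma$.

For any other solution with the same $\nu$, let $u=\mb-m$. Equations (\ref{e1}) and (\ref{e2}) become
\begin{equation}\label{u}
u=VP_r,\qquad u'=4\pi r^2(q-\rho),
\end{equation}
or equivalently
\begin{equation}\label{P}
(r-2\mb)P_r'+\sigma P_r+\rho=q .
\end{equation}
The same two equations give $8\pi r^2(\rho+P_r)=we^{-\lambda}-r(e^{-\lambda})'$. Multiplying by $1+w/2$ and adding one half of (\ref{e3}) cancels $(e^{-\lambda})'$, and we arrive at
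\begin{align}
&(\rho+P_r+2P_\perp)+\frac w2(\rho+P_r)=(1+w)^2e^{-\lambda}q\nonumber\\
&\hspace{2.6cm}=(1+w)(1+8\pi r^2P_r)\,q .\label{id}
\end{align}
Both brackets on the left are nonnegative under the strong energy condition, while the sign of the right hand side is fixed by $g_{tt}$ alone.

\section{Gravitational decoupling}\label{sec:gd}

By a \emph{seed} we mean a solution $\{\nu,\mu\}$, with $e^{-\mu}>0$ in the role of $e^{-\lambda}$, which has the following properties. It is regular at the center, and its matter variables are continuous on $[0,R_s]$. It is matched at $R_s$ to the Schwarzschild vacuum of mass $M<R_s/2$. For $0\le r<R_s$,
\begin{equation}\label{sec}
\rho^{(s)}+P_r^{(s)}\ge0,\qquad \rho^{(s)}+P_r^{(s)}+2P_\perp^{(s)}>0 .
\end{equation}
Every perfect fluid star with positive density and nonnegative pressure is a seed. So is every regular Einstein cluster with positive density.

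By (\ref{tolman}), $w>0$ for $r>0$. Applying (\ref{id}) to the seed shows that $q$ is continuous on $[0,R_s]$, and
\begin{equation}\label{qpos}
q>0\ \text{ for } r<R_s,\qquad q=0,\ \mb=M\ \text{ for } r>R_s .
\end{equation}
Throughout, $q(R_s)$ denotes the limit from inside. For a perfect fluid seed, (\ref{id}) reads
\begin{equation}\label{qiso}
(1+8\pi r^2P^{(s)})\,q=\Big(1-\frac{\mb}{r}\Big)\rho^{(s)}+\Big(3-\frac{5\mb}{r}\Big)P^{(s)} .
\end{equation}

The MGD adds a source $\beta\theta_{\mu\nu}$, keeps $\nu$, and sets $e^{-\lambda}=e^{-\mu}+\beta f$. The seed and all its deformations therefore share $\mb$ and $q$. By (\ref{e2}), the deformation and the Tolman mass follow algebraically from the total radial pressure:
\begin{equation}
\beta f=\frac{8\pi r^2(P_r-P_r^{(s)})}{1+w},\quad
\frac{m_T}{m_T^{(s)}}=\sqrt{\frac{1+8\pi r^2P_r}{1+8\pi r^2P_r^{(s)}}}.
\end{equation}

Suppose now that $P_r\ge0$ for $r<R$ and $P_r(R)=0$. Then $u\ge0$ reaches zero at $R$, so $u'(R)\le0$. Equation (\ref{u}) gives the following restriction, which does not depend on how the system is closed.

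\begin{theorem}\label{t1}
If a minimal deformation of a seed has its surface at $R\le R_s$, with $\rho$ continuous up to the surface, then
\begin{equation}\label{surf}
\rho(R)\ge q(R).
\end{equation}
In particular, no deformation whose density vanishes with the radial pressure, such as a polytrope, has its surface at $R<R_s$.
\end{theorem}

Let us compare this with the Lane--Emden system of \cite{SFC}. In dimensional variables it consists of (\ref{e1}) and
\begin{equation}\label{LE}
P'=-\frac{(m+4\pi r^3P)(\rho+P)}{r(r-2m)}+\frac{2\Delta}{r},\qquad P=K\rho^\gamma,
\end{equation}
where $\Delta$ is computed from the metric formed by the seed $\nu$ and the unknown $m$. The radial pressure of that metric is $\hat P=(\mb-m)/V$. By (\ref{e2}) and (\ref{tov}), $\hat P$ satisfies (\ref{LE}) with the same $\rho$, $m$ and $\Delta$. Subtracting the two equations gives
\begin{equation}
(P-\hat P)'=-\Big[\frac{\nu'}2+4\pi re^{\lambda}(\rho+P)\Big](P-\hat P).
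\end{equation}
Hence $P-\hat P$ vanishes either everywhere or nowhere, and the field equation (\ref{e2}) is the invariant relation $P=\hat P$. Since $\hat P(0)=[q(0)-\rho_c]/3$, it holds if and only if the central values satisfy
\begin{equation}\label{centre}
\rho_c+3P_c=q(0)=\frac{3\nu''(0)}{8\pi}.
\end{equation}
In the usual variables $\alpha=P_c/\rho_c$ and $\xi^2=4\pi\rho_cr^2/[\alpha(n+1)]$, this is
\begin{equation}\label{centre2}
\frac{d^2\nu}{d\xi^2}\Big|_{0}=\frac23(n+1)\,\alpha(1+3\alpha).
\end{equation}
Thus $n$ and $\alpha$ cannot be varied independently at fixed $\nu(\xi)$. A solution of (\ref{LE}) which violates (\ref{centre}) does not have the $g_{tt}$ of the seed.

\section{Gravitational decoupling and bounded polytropes}\label{sec:main}

With (\ref{eos}), Eqs. (\ref{u}) reduce to the single equation
\begin{equation}\label{master}
u'=\mb'-K^{-1/\gamma}c\,u^{1/\gamma},\qquad u(0)=0,\quad u\ge0,
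\end{equation}
where
\begin{equation}\label{c}
c(r)=\frac{4\pi r^2}{V^{1/\gamma}}=\frac{(4\pi r^2)^{1/(n+1)}}{(r-2\mb)^{n/(n+1)}} .
\end{equation}
We call a solution of (\ref{master}) on $0\le r<\infty$ a \emph{deformed polytrope}. Here $\nu$ is the temporal metric of the whole seed, including its exterior. Theorem \ref{t1} shows that nothing is lost by this convention, since the surface cannot be met earlier.

The function $c$ behaves as $r^{(2-n)/(n+1)}$ at both ends. It is therefore integrable at the origin and not integrable at infinity, for every $n$. We define
\begin{equation}\label{X}
X(r;R)=\frac1{n+1}\int_r^Rc\,dr ,
\end{equation}
and note that $(X^{n+1})'=-cX^n$.

\subsection{Existence, uniqueness and the envelope}

Let $v\ge0$ be continuous on $[0,r_1]$ and piecewise $C^1$ for $r>0$. We call $v$ an \emph{upper solution} if $v'\ge \mb'-K^{-1/\gamma}cv^{1/\gamma}$. We call it a \emph{lower solution} if the opposite inequality holds and $v(0)=0$. For $v=Vp$, the upper inequality is
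\begin{equation}\label{test}
(r-2\mb)p'+\sigma p+(p/K)^{1/\gamma}\ge q .
\end{equation}
The right hand side of (\ref{master}) decreases with $u$. So the difference between a lower and an upper solution, which is nonpositive at $r=0$, cannot increase while it is positive. Lower solutions thus lie below upper solutions, and (\ref{master}) has at most one solution.

For existence, consider
\begin{equation}
m'=4\pi r^2\Big(\frac{\tilde u}{KV}\Big)^{1/\gamma},\qquad m(0)=0,
\end{equation}
where $\tilde u$ is $\mb-m$ truncated to the interval $[0,\mb]$. Since $\mb/V=w/8\pi r^2$ is bounded, the right hand side is continuous in $(r,m)$, also at $r=0$, and it is bounded on bounded intervals of $r$. Peano's theorem gives a global solution. It has $m\ge0$ because $m'\ge0$. It has $m\le\mb$ because $m'=0\le\mb'$ wherever $m>\mb$. The truncation is therefore inactive, and $u=\mb-m$ solves (\ref{master}). By (\ref{e2}) we have $e^{-\lambda}>0$, and by Theorem \ref{t1} we have $u>0$ on $(0,R_s)$.

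Next, let $P_c=K\rho_c^\gamma$ be the unique positive solution of (\ref{centre}). As $\sigma(0)=3$, the constants $p=P_c\pm\epsilon$ give an upper and a lower solution near $r=0$. Hence $P_r\to P_c$, and (\ref{id}) gives $P_\perp\to P_c$ as well. The center is regular.

For $r>R_s$ we have $\mb'=0$, and (\ref{master}) is separable. It is the equation for a polytropic source on the Schwarzschild $g_{tt}$, written down in \cite{BH}. Since $c$ is not integrable at infinity, there is a unique finite $R_K\ge R_s$ such that
\begin{equation}\label{RK}
X(R_s;R_K)=K^{1/\gamma}u(R_s)^{1/(n+1)} .
\end{equation}
The solution is $u=K^{-n}X(r;R_K)^{n+1}$ for $R_s\le r\le R_K$, and $u=0$ beyond. If $R_K>R_s$, the matter in the envelope $R_s<r<R_K$ follows from (\ref{u}) and (\ref{id}):
\begin{align}
\rho&=\frac{X(r;R_K)^n}{K^n\,[4\pi r^2(r-2M)]^{1/\gamma}},\label{env1}\\
\rho+P_r+2P_\perp&=-\frac{M}{r-2M}(\rho+P_r)<0 .\label{env2}
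\end{align}
Finally $m(R_K)=\mb(R_K)=M$. We have proved:

\begin{theorem}\label{t2}
For every seed and all $n,K>0$ there is exactly one deformed polytrope. It has a regular center satisfying (\ref{centre}), no horizon, total mass $M$, and a finite radius $R_K\ge R_s$. If $R_K>R_s$, it violates the strong energy condition at every point of the envelope (\ref{env1}), (\ref{env2}).
\end{theorem}

There is no thin shell at $R_s$, since $m$ and $P_r$ are continuous. Note also that the radius is finite for every index, whereas Newtonian isotropic polytropes are bounded only for $n<5$ \cite{Chandra}.

\subsection{The critical polytropic constant}

It remains to locate the surface. For $R\ge R_s$ let
\begin{equation}\label{Lam}
\Lambda(R)=\sup_{0\le r<R_s}\frac{M-\mb(r)}{X(r;R)^{n+1}},\qquad
\kappa_n=\frac{n^n}{(n+1)^{n+1}} .
\end{equation}
The number $\Lambda(R)$ is positive and is computed from the seed by a quadrature. It can be infinite only for $R=R_s$.

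Suppose first that $R_K\le R$, and set $D=M-m=u+(M-\mb)$. Then $D\ge u$, $D(R_K)=0$, and
\begin{equation}\label{D}
-D'=K^{-1/\gamma}c\,u^{1/\gamma}\le K^{-1/\gamma}c\,D^{1/\gamma}.
\end{equation}
Integrating inwards from $R_K$ gives
\begin{equation}\label{Dbound}
M-\mb\le D\le K^{-n}X(r;R)^{n+1},
\end{equation}
that is, $K^n\Lambda(R)\le1$.

Conversely, suppose that $K^n\Lambda(R)\le\kappa_n$. With $\Lambda=\Lambda(R)$ and $X=X(r;R)$, consider on $[0,R]$ the function
\begin{equation}
v=(n+1)\Lambda X^{n+1}-(M-\mb)\ \ge\ n\Lambda X^{n+1}.
\end{equation}
It satisfies
\begin{equation}
v'-\mb'+K^{-1/\gamma}cv^{1/\gamma}\ge cX^n\Big[\Big(\frac{n\Lambda}{K}\Big)^{1/\gamma}\!\!-(n+1)\Lambda\Big].
\end{equation}
The bracket is nonnegative precisely when $K^n\Lambda\le\kappa_n$. So $v$ is an upper solution with $v(R)=0$, which forces $u(R)=0$. Altogether,
\begin{equation}\label{impl}
K^n\Lambda(R)\le\kappa_n\ \Rightarrow\ R_K\le R\ \Rightarrow\ K^n\Lambda(R)\le1 .
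\end{equation}

Now let $u_1,u_2$ be the solutions for $K_1<K_2$. Then $u_2$ is an upper solution for $K_1$, so $u_1\le u_2\le M$. Subtracting the two equations yields
\begin{equation}
0\le u_2-u_1\le\big(K_1^{-1/\gamma}-K_2^{-1/\gamma}\big)M^{1/\gamma}\int_0^rc\,dr .
\end{equation}
Thus $u(R_s)$ is a continuous, nondecreasing function of $K$. By (\ref{impl}) it vanishes exactly on an interval $0<K\le K_*$ with $K_*$ finite, where $K_*=0$ means that the interval is empty. By (\ref{RK}), $R_K$ increases strictly and continuously from $R_s$ to infinity as $K$ runs over $(K_*,\infty)$.

According to (\ref{impl}), $K_*>0$ if and only if $\Lambda(R_s)<\infty$. Near $R_s$, $X(r;R_s)$ lies between positive multiples of $R_s-r$. By (\ref{id}) and (\ref{sec}), $q$ lies there between positive multiples of $\rho^{(s)}+P_r^{(s)}+P_\perp^{(s)}$. Since $M-\mb=\int_r^{R_s}4\pi r^2q\,dr$, the finiteness of $\Lambda(R_s)$ is equivalent to (\ref{crit}).

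The outer layers of the seed give a further bound. With $X=X(r;R_s)$, let
\begin{equation}
\ell=\liminf_{r\to R_s}\frac{M-\mb}{X^{n+1}},\qquad B=\limsup_{r\to R_s}\frac{D}{X^{n+1}} ,
\end{equation}
and assume $\ell>0$ and $K\le K_*$. By (\ref{Dbound}), $\ell\le B<\infty$. For any $\epsilon>0$ we have $u\le(B-\ell+\epsilon)X^{n+1}$ near $R_s$. Integrating the equality in (\ref{D}) and letting $\epsilon\to0$ gives $B\le[(B-\ell)/K]^{1/\gamma}$. Therefore
\begin{equation}
K^n\le\frac{(B-\ell)^n}{B^{n+1}}\le\frac{\kappa_n}{\ell},
\end{equation}
the maximum over $B$ being attained at $B=(n+1)\ell$. If $q\simeq q_1(R_s-r)^n$ at the surface, (\ref{c}) gives
\begin{equation}\label{ell}
\ell=(n+1)^n(R_s-2M)^n\,q_1 .
\end{equation}
We collect these conclusions in our main result.

\begin{theorem}\label{t3}
For every seed and every $n>0$ there is a finite $K_*\ge0$ with the following properties.

(i) $R_K=R_s$ if and only if $K\le K_*$. Each radius $R>R_s$ is attained by exactly one $K$, and this $K$ satisfies $\kappa_n\le K^n\Lambda(R)\le1$.

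(ii) $K_*>0$ if and only if the seed satisfies (\ref{crit}).

(iii) In that case, with $\Lambda=\Lambda(R_s)$,
\begin{equation}\label{bounds}
\frac{\kappa_n}{\Lambda}\le K_*^n\le\min\Big\{\frac1\Lambda,\frac{\kappa_n}{\ell}\Big\}.
\end{equation}
In particular, $K_*^n=\kappa_n/\ell$ whenever $\Lambda=\ell$.
\end{theorem}

So $\Lambda$ determines $K_*$ within a factor $(n+1)^\gamma/n$, which equals $4$ for $n=1$ and tends to $1$ for large $n$.

Neither constant in (\ref{impl}) can be improved. For the constant $1$, use $u(R_s)\le M$ in (\ref{RK}) and take $r=0$ in (\ref{Lam}). This gives
\begin{equation}
K^n\Lambda(R_K)\ge\Big[\frac{X(R_s;R_K)}{X(0;R_K)}\Big]^{n+1},
\end{equation}
which tends to $1$ as $K\to\infty$. The constant $\kappa_n$ is attained by an example at the end of the next subsection.

\subsection{Energy conditions}

By Theorems \ref{t2} and \ref{t3}, the strong energy condition requires $K\le K_*$. We now show that physically reasonable models do exist in this range. Put $h=q^{1/n}$ and assume
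\begin{equation}\label{H}
h\in C^1[0,R_s],\qquad h(R_s)=0,\qquad h'=O(r).
\end{equation}
Define
\begin{equation}
b=\sigma h+(n+1)(r-2\mb)h',\qquad z(a)=\frac{1-a}{Ka^\gamma}.
\end{equation}
For a constant $a>0$, insert $p=K(aq)^\gamma$ in (\ref{test}). One obtains an upper solution where $b\ge z(a)$ and a lower solution where $b\le z(a)$.

The function $z$ decreases on $(0,n+1]$ from $+\infty$ to $-n/[K(n+1)^\gamma]$. Take $K$ so small that this range contains all values of $b$. On any interval $[0,r]$ with $r<R_s$, compare $u$ with the two trial functions for which $z(a)$ equals the minimum and the maximum of $b$. The ratio $a(r)=\rho/q$ then satisfies
\begin{equation}\label{trap}
0<a(r)\le n+1,\qquad \min_{[0,r]}b\le z(a(r))\le\max_{[0,r]}b .
\end{equation}
In particular $R_K=R_s$, $\rho=q[1+O(K)]$ and $P_r/\rho=O(K)$. Here and below the error terms are uniform on $[0,R_s)$.

Equation (\ref{P}) can be written as
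\begin{equation}
(r-2\mb)P_r'=Ka^\gamma q\,[z(a)-\sigma h].
\end{equation}
By (\ref{H}), both $b$ and $\sigma h$ equal $3h(0)+O(r^2)$. By (\ref{trap}), so does $z(a)$. Hence $rP_r'=O(Kr^2\rho)$. Since $w/r^2$ is bounded away from zero on $[0,R_s]$, Eq. (\ref{tov}) gives
\begin{equation}\label{aniso}
\Delta=\frac{w\rho}{4}\,[1+O(K)].
\end{equation}
For small $K$ the anisotropy is thus positive. Moreover $P_\perp<\rho$ if $w<4$ on $[0,R_s]$.

Suppose in addition that $q'\le-\delta rq$ for some $\delta>0$. Differentiating $Y=(r-2\mb)P_r'=q-\rho-\sigma P_r$ gives
\begin{equation}
Y'+\frac{d\rho/dP_r+\sigma}{r-2\mb}\,Y=q'-\sigma'P_r .
\end{equation}
Using $(\mb/r)'\le4\pi rq$ and $q'\le0$, the right hand side is at most $rq(32\pi P_r-\delta)$, which is negative for small $K$. The coefficient of $Y$ is positive near the center, so the integrating factor stays bounded as $r\to0$. Since $Y(0)=0$, we conclude that $Y<0$ on $(0,R_s)$. We have shown:

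\begin{theorem}\label{t4}
Let the seed satisfy (\ref{H}). For all sufficiently small $K$, the deformed polytrope has the mass and the radius of the seed, and
\begin{equation}
0<P_r<P_\perp,\qquad 0<\frac{dP_r}{d\rho}<1
\end{equation}
for $0<r<R_s$. The null, weak and strong energy conditions hold. The dominant energy condition also holds if $w<4$ on $[0,R_s]$. If $q'\le-\delta rq$, then $\rho$ and $P_r$ decrease strictly outwards.
\end{theorem}

The function $b$ also provides seeds for which $K_*$ is known exactly. Direct differentiation gives $(hV^{1/(n+1)})'=bc/(n+1)$. Hence $hV^{1/(n+1)}\le b_*X(r;R_s)$, where $b_*=\max(-b)$, and
\begin{equation}
M-\mb=\int_r^{R_s}\!c\,\big(hV^{1/(n+1)}\big)^n dr\le b_*^nX^{n+1}.
\end{equation}
On the other hand, (\ref{ell}) says that $\ell=|b(R_s)|^n$. If $b$ attains its minimum at the surface, it follows that $\Lambda=\ell$ and $K_*^n\Lambda=\kappa_n$.

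As an example, take the cluster with $q=q_c(1-x^2)^n$, where $x=r/R_s$. As $q_cR_s^2\to0$, the function $b/h(0)$ tends to $3-(2n+5)x^2$ in $C^1[0,1]$. So the minimum is at the surface for small compactness, and $\kappa_n$ is attained for every $n$.

\section{Models}\label{sec:models}

In this section $C=M/R_s$ denotes the compactness of the seed.

\subsection{Tolman IV, Durgapal IV and Wyman IIa}

The three seeds used in \cite{SFC} have
\begin{equation}
e^\nu=e^{\nu(0)}(1+kr^2)^N,
\end{equation}
with $N=1$ for Tolman IV \cite{Tolman}, $N=4$ for Durgapal IV \cite{Durgapal} and $N=2$ for Wyman IIa \cite{Wyman}. From (\ref{cluster}),
\begin{equation}\label{qN}
q=\frac{Nk}{4\pi}\,\frac{3+(2N+1)kr^2}{[1+(2N+1)kr^2]^2}.
\end{equation}
The case $N=1$ appears in \cite{LL}. For $k\le0$, condition (\ref{centre}) has no solution with $\rho_c>0$. The Wyman IIa parameters printed in \cite{SFC} correspond to $k<0$.

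For $k>0$, $q$ is positive for all $r$. The argument leading to (\ref{surf}) then shows that $P_r$ has no zero, for any $n$ and $K$, even if the interior formula for $\nu$ is used up to infinity. If instead the seed is matched to its vacuum exterior, then $q(R_s)>0$, so $K_*=0$ and the envelope (\ref{env2}) is always present.

Consequently, the bounded profiles of \cite{SFC} cannot be minimal deformations of these interior metrics. This is not only a matter of the constraint (\ref{centre2}). At a surface with $\rho=P=0$, Eq. (\ref{LE}) gives $2\Delta=rP'\le0$, whereas a positive, increasing anisotropy is reported there.

These seeds can be repaired by changing an arbitrarily thin layer. Let $k>0$ and $C<2/5$. Since $w$ increases with $r$ and $w(R_s)=2C/(1-2C)$, we have $w<4$. Choose a smooth nonincreasing function $\chi$ which equals $1$ for $r\le R_s-\epsilon$, is positive for $r<R_s$, and vanishes at $R_s$. Take as the new seed the cluster with density $q\chi^n$.

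Its mass function is at most $\mb$, so its $w$ is still less than $4$. It satisfies (\ref{H}), and it inherits the inequality $q'\le-\delta rq$ from (\ref{qN}). All the conclusions of Theorem \ref{t4} then hold, for any index $n$. The resulting polytropes have radius $R_s$, mass $M-O(\epsilon)$, and the original $\nu'$ for $r\le R_s-\epsilon$.

\subsection{Tolman VII}

The Tolman VII solution \cite{Tolman} with vanishing surface density has
\begin{equation}
\rho^{(s)}=\varrho s,\qquad s=1-\frac{r^2}{R_s^2},\qquad 8\pi\varrho R_s^2=15C ,
\end{equation}
and its mass function is $ry_s$, with $y_s=C(2+s-3s^2)/2$. By (\ref{crit}), $K_*>0$ if and only if $n\le1$. In that case (\ref{qiso}) shows that (\ref{H}) holds, so Theorem \ref{t4} applies.

For $n=1$ we have $q_1=2\varrho(1-C)/R_s$, and (\ref{ell}) and (\ref{bounds}) give
\begin{equation}\label{K7}
K_*\le K_0\equiv\frac{\pi R_s^3}{30M(1-C)(1-2C)} .
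\end{equation}
We now prove that equality holds for $C\le1/5$.

First we bound the pressure of the seed. The function $j=P^{(s)}/\varrho$ solves
\begin{equation}
\frac{dj}{ds}=\frac{C(s+j)(2+3s+15j)}{4(1-2y_s)},\qquad j(0)=0 .
\end{equation}
By the usual comparison for this equation, $j\le s^2/3$ provided that
\begin{equation}
8(1-2y_s)-C(3+s)(2+3s+5s^2)\ge0 .
\end{equation}
The left hand side decreases with $C$. At $C=1/5$ it equals $(1-s)(18-s+5s^2)/5\ge0$, so the bound holds. With $y=\mb/r$, which satisfies $y_s\le y<1/2$, Eq. (\ref{qiso}) then yields
\begin{equation}\label{q7}
q\le\varrho s\,[\,1-y+s(1-5y/3)\,].
\end{equation}

Next we try in (\ref{test}), with $K=K_0$, the pressure
\begin{equation}
p=\Pi\varrho s^2,\qquad \Pi=\frac{1-C}{4(1-2C)}\in\Big[\frac14,\frac13\Big].
\end{equation}
Then $(p/K_0)^{1/2}=2(1-C)\varrho s$. Put $\varepsilon=8\pi r^2p=15C\Pi s^2(1-s)$. In view of (\ref{q7}), the inequality (\ref{test}) holds if $H(y)\ge0$, where
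\begin{align}
H(y)={}&1-C+\Pi\,[7s-12sy+8(y-C)]\nonumber\\
&-(1+\varepsilon)[\,1-y+s(1-5y/3)\,].
\end{align}
Since $dH/dy\ge\Pi(8-12s)+1+5s/3>0$, it suffices to take $y=y_s$. The last product is then at most $1-y_s+s+\varepsilon(1+s)$. Using $y_s-C=Cs(1-3s)/2$, we obtain
\begin{align}
\frac{H}{\Pi s}\ge{}&7-\Big[12y_s+\Big(8+\frac1\Pi\Big)\frac{C(3s-1)}2\Big]\nonumber\\
&-\frac1\Pi-15Cs(1-s^2).
\end{align}
For $s\ge1/3$ the square bracket is at most $6C(1+4s-3s^2)\le14C$. For $s\le1/3$ it is at most $12y_s\le14C$. Also $s(1-s^2)<2/5$ and $1/\Pi=4-4C/(1-C)$. Hence
\begin{equation}
\frac{H}{\Pi s}\ge3-20C+\frac{4C}{1-C}=\frac{(1-5C)(3-4C)}{1-C}\ge0 .
\end{equation}
So $Vp$ is an upper solution which vanishes at $R_s$, and $K_*\ge K_0$. We conclude that, for $n=1$ and $C\le1/5$, the deformed Tolman VII star keeps its radius if and only if $K\le K_0$.

\subsection{Isotropic polytropes}

Let the seed be a bounded isotropic polytrope with index $n_s$ and constant $K_s$. For $\phi=K_s(\rho^{(s)})^{1/n_s}$, Eq. (\ref{tov}) reads
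\begin{equation}
(n_s+1)\phi'=-\frac{\nu'}{2}(1+\phi).
\end{equation}
Thus $\phi$ is $C^1$, has $\phi'=O(r)$, and has a simple zero at $R_s$. By (\ref{crit}), $K_*>0$ if and only if $n\le n_s$. A minimal deformation at fixed radius can therefore lower the index but cannot raise it. For $n\le n_s$, (\ref{qiso}) shows that (\ref{H}) holds, so Theorem \ref{t4} applies.

For $n=n_s$, the seed is itself the deformed polytrope with $K=K_s$. Moreover $|\phi'(R_s)|=C/[(n+1)(R_s-2M)]$, so (\ref{qiso}) and (\ref{ell}) give $\ell=(1-C)C^n/K_s^n$. Hence
\begin{equation}
1\le\Big(\frac{K_*}{K_s}\Big)^n\le\frac{\kappa_n}{C^n(1-C)} .
\end{equation}
The two bounds are compatible, because $\kappa_n$ is the maximum of $C^n(1-C)$. Every bounded isotropic polytrope thus belongs to a one-parameter family of polytropes, $0<K\le K_*$, all with the same index, $g_{tt}$, mass and radius.

\section{Discussion}

Prescribing $g_{tt}$ does close the polytropic problem, as proposed in \cite{SFC}, but it also fixes much of the outcome. The central density follows from (\ref{centre}), the total mass is that of the seed, and the surface cannot move inwards. Whether the surface stays in place is decided by the critical constant $K_*$, which is positive exactly under condition (\ref{crit}). A seed with nonzero surface density and pressures that are nonnegative there never satisfies that condition. One must then accept an envelope violating the strong energy condition, allow a surface density obeying (\ref{surf}), or deform $g_{tt}$. For the three seeds of \cite{SFC} with $k>0$ and $C<2/5$, we have seen that it is enough to change $\nu'$ in an arbitrarily thin layer.

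The same criterion governs the other relativistic polytrope, $P_r=K\rho_0^\gamma$ with $\rho=\rho_0+nP_r$ and $\rho_0$ the baryonic density \cite{HB}. Put $W=(re^\nu)^n$ and $U=Wu$. Then (\ref{u}) becomes
\begin{equation}
U'=W\mb'-K^{-1/\gamma}\,W^{1/(n+1)}c\;U^{1/\gamma}.
\end{equation}
This is (\ref{master}) with $\mb'$ replaced by $W\mb'$ and $c$ by $W^{1/(n+1)}c$. The proof of Theorem \ref{t3} applies with $M-\mb$ replaced by $\int_r^{R_s}W\mb'\,dr$. Since $W$ is continuous and positive near $R_s$, condition (\ref{crit}) is unchanged.

Some questions remain open. Theorem \ref{t4} establishes the energy conditions for small $K$, and not on the whole interval $(0,K_*]$. By (\ref{aniso}), the tangential pressure of these models increases near the center, so they do not meet the stricter acceptability lists which require $P_\perp'\le0$. We have not studied their dynamical stability, which depends on how $P_\perp$ responds to perturbations and is not fixed by the static solution.

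\end{document}
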